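\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\bG}{\overline{G}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}
\newcommand{\wfa}{\widetilde{\mathfrak a}}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\rDelta}{\Delta^{\mathrm{red}}}

\begin{document}

\title[$p$-filtrations of Weyl modules]{A short proof of the Parshall--Scott theorem on $p$-filtrations of Weyl modules}
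\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple, simply connected algebraic group with Coxeter number $h$, in odd characteristic $p\geq 2h-2$. Assuming the Lusztig character formula, Parshall and Scott showed that all Weyl modules for $G$ have $\Delta^p$-filtrations, and that for regular highest weights so do the layers of their $G_1$-radical series. We give a short proof of both statements under the same hypotheses. A weight estimate shows that the known grading on the regular blocks of $G_1$ yields a rescaling automorphism of their basic algebra which commutes with $G$. Its generalized eigenspaces exhibit the multiplicity spaces of the radical layers as direct summands of a module with a Weyl filtration. For large $p$ the argument also handles the radical series at singular weights.
\end{abstract}

\maketitle

\section{Introduction}

Fix a simple, simply connected algebraic group $G$ over an algebraically closed field $k$ of characteristic $p>0$, with first Frobenius kernel $G_1$. Each dominant weight is uniquely a sum $\mu=\mu_0+p\mu_1$ with $\mu_0$ restricted. Between the Weyl module $\Delta(\mu)$ and its simple head $L(\mu)$ lies the quotient
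$$\Delta^p(\mu)=L(\mu_0)\otimes\Delta(\mu_1)^{[1]},$$
where $[1]$ denotes the Frobenius twist. A \emph{$\Delta^p$-filtration} of a $G$-module is a filtration whose sections have this form. Jantzen \cite{J1} found such filtrations for generic Weyl modules and asked whether they always exist.

Suppose that $p\geq 2h-2$ is odd, $h$ being the Coxeter number, and that the Lusztig character formula (LCF) holds for the restricted simple modules. Parshall and Scott \cite[Thm.~5.1, Cor.~5.3, Thm.~5.7]{PS3} proved that every Weyl module then has a $\Delta^p$-filtration. They also proved the finer statement that each layer of the $G_1$-radical series of $\Delta(\lambda)$ has one when $\lambda$ is regular. We reprove these results as Theorem~\ref{main} and Corollary~\ref{singular}.\footnote{Theorem 5.1 of \cite{PS3} is phrased using a filtration and modules $\rDelta(\mu)$ that come from a quantum group. Under its hypotheses these are the $G_1$-radical series and the modules $\Delta^p(\mu)$. The appendix verifies this, so that the theorem is also obtained in its original wording.} The proof in \cite{PS3} lifts Weyl modules to lattices for a quantum group, passes to associated graded orders, and develops a theory of tight lattices and a graded $\Ext^1$-criterion. It depends on the main theorem of the separate paper \cite{PS2}, which says that these graded orders are quasi-hereditary. None of these steps is needed here.

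The idea is to split the radical series. Let $Q$ be the sum of the regular indecomposable projective $G_1$-modules, with its $G$-structure. The group $G/G_1$ acts on $E=\End_{G_1}(Q)$ and on $N=\Hom_{G_1}(Q,\Delta(\lambda))$, and it is easy to see that $N$ has a Weyl filtration. The theorem amounts to the assertion that each $NJ^n/NJ^{n+1}$ has one too, where $J=\rad E$. We construct an automorphism of $E$ which commutes with $G$ and acts on $J/J^2$ by a scalar $t$. By the universal property of $\Delta(\lambda)$, there is a compatible automorphism of $N$. Up to a common factor, its only eigenvalue on the $n$th layer is $t^n$. For suitable $t$, the layers are therefore direct summands of $N$, and we are done. The key point is that the obstructions to commuting with $G$ vanish, because of a cancellation between two weight estimates (Lemma~\ref{weights}).

Apart from standard facts in Jantzen's book \cite{J2}, the proof has one input. This is the theorem of Andersen, Jantzen and Soergel \cite{AJS} that the regular blocks of $G_1$ are Koszul when the LCF holds. We use only that these algebras have a grading which splits their radical series, a statement involving neither the action of $G$ nor Weyl modules. The original proof also rests on the Koszul gradings of \cite{AJS}, through the integral version of their quantum case used in \cite{PS2}. The idea of bringing these gradings to bear on Weyl modules is due to Parshall and Scott; see also \cite{PS1}.

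The closest later work is that of Andersen \cite{A3}. He gave a short proof that Weyl modules have $\Delta^p$-filtrations for $p\geq h(h-2)$, by inducing composition series of baby Verma modules. His result does not need the LCF, and so it is not a consequence of ours. On the other hand, it does not treat the radical layers, or the primes $2h-2\leq p<h(h-2)$. We know of no earlier proof of the full theorem other than that in \cite{PS3}. Some condition on $p$ is necessary, by a counterexample of Bendel, Nakano, Pillen and Sobaje \cite{BNPS}.

\medskip
\begin{center}{\bf Notation}\end{center}
\smallskip

Throughout, $p$ is odd and $p\geq 2h-2$, so in fact $p\geq 2h-1$. The LCF is not assumed before \S\ref{secmain}. All modules are finite dimensional, and group actions are rational.

\begin{enumerate}
\item The symbols $T$, $R$, $W$, $W_p$, $w_0$, $\rho$, $X_1(T)$ have the same meaning as in \cite{J2}. The highest short root is $\alpha_0$, and $\St=L((p-1)\rho)$. A weight $\lambda$ is \emph{regular} if $p\nmid\langle\lambda+\rho,\alpha^\vee\rangle$ for all $\alpha\in R$.

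\item We identify $\bG=G/G_1$ with $G$ through the Frobenius map. Thus the pull-back to $G$ of a $\bG$-module $V$ is $V^{[1]}$, and a weight $\nu$ of $V$ becomes the weight $p\nu$ of $V^{[1]}$.

\item We identify $G_1$-modules with modules for the restricted enveloping algebra $u(\fg)$ of $\fg=\operatorname{Lie}G$. For a $G$-module $M$, the terms $\rad^nM$ of the \emph{$G_1$-radical series} are $G$-submodules. We write $\rad_nM=\rad^nM/\rad^{n+1}M$.

\item A grading $A=\bigoplus_{n\geq0}A_n$ of a finite dimensional algebra is \emph{tight} if $(\rad A)^n=\bigoplus_{m\geq n}A_m$ for all $n$.

\item For a weight $x$, put $\|x\|=\max_{\alpha\in R}\langle x,\alpha^\vee\rangle$. This is a $W$-invariant norm, equal to $\langle x,\alpha_0^\vee\rangle$ when $x$ is dominant. The function $\langle-,\alpha_0^\vee\rangle$ preserves the usual order on weights, so every weight of $L(\nu)$ has norm at most $\|\nu\|$. We have $\|\rho\|=h-1$, and roots have norm at most $3$. Nonzero elements of $\mathbb ZR$ have norm at least $2$, because no minuscule weight lies in $\mathbb ZR$.
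\end{enumerate}

\section{The Frobenius kernel and its basic algebra}\label{secbasic}

Being connected, $G$ fixes the block idempotents of $u(\fg)$. Hence an indecomposable $G$-module, such as a Weyl module, belongs to a single block of $u(\fg)$. Fix a sum $\fa$ of blocks, and let $\Lambda\subseteq X_1(T)$ index its simple modules. Let $\sC$ be the category of $G$-modules which belong to $\fa$. It contains $\Delta(\lambda)$ whenever $\lambda_0\in\Lambda$.

For $\lambda\in\Lambda$, let $Q(\lambda)$ be the indecomposable tilting module of highest weight $2(p-1)\rho+w_0\lambda$. Since $p\geq 2h-2$, its restriction to $G_1$ is the projective cover of $L(\lambda)$ \cite[II.11.11, II.E.9]{J2}. Put
$$Q=\bigoplus_{\lambda\in\Lambda}Q(\lambda),\qquad E=\End_{G_1}(Q),\qquad J=\rad E.$$
The group $\bG$ acts on $E$ by algebra automorphisms. It fixes the projections $e_\lambda$ onto the summands $Q(\lambda)$, and $E=J\oplus\bigoplus_\lambda ke_\lambda$.

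Let $\sE$ be the category of right $E$-modules $N$ with a $\bG$-module structure such that $g(vx)=(gv)(gx)$ for $g\in\bG$, $v\in N$, $x\in E$. Define
$$F:\sC\longrightarrow\sE,\qquad FM=\Hom_{G_1}(Q,M).$$
As a $\bG$-module, $FM$ is the direct sum of the modules $(FM)e_\lambda=\Hom_{G_1}(Q(\lambda),M)$.

\begin{lem}\label{morita}
The functor $F$ is an equivalence, and $F(\rad^nM)=(FM)J^n$. If $M\in\sC$ is semisimple over $G_1$, then as $G$-modules
\begin{equation}\label{isotypic}
M\cong\bigoplus_{\lambda\in\Lambda}L(\lambda)\otimes\big((FM)e_\lambda\big)^{[1]}.
\end{equation}
\end{lem}

\begin{proof}
For $N\in\sE$, let $G$ act diagonally on $N\otimes_EQ$; then $G_1$ acts through $Q$ alone. The natural maps $FM\otimes_EQ\to M$ and $N\to F(N\otimes_EQ)$ are $G$-equivariant. They are bijective by Morita theory, since $Q$ is a projective generator for $\fa$. A Morita equivalence preserves radical series, which gives the second assertion. If $M$ is semisimple over $G_1$, then $(FM)e_\lambda\cong\Hom_{G_1}(L(\lambda),M)$, and evaluation gives (\ref{isotypic}).
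\end{proof}

The next lemma is a familiar use of the Steinberg module; compare \cite[\S2]{A2}. Recall that the class of modules with a Weyl filtration is closed under direct summands and tensor products \cite[II.4.16, II.4.19, II.4.21]{J2}.

\begin{lem}\label{weyl}
If $M\in\sC$ has a Weyl filtration, then so does the $\bG$-module $FM$.
\end{lem}

\begin{proof}
Let $\lambda\in\Lambda$, and let $D$ be the indecomposable tilting module of highest weight $(p-1)\rho+w_0\lambda$. Comparing highest weights shows that $Q(\lambda)$ is a summand of the tilting module $\St\otimes D$. So $(FM)e_\lambda$ is a summand of $\Hom_{G_1}(\St,D^*\otimes M)$, and $D^*\otimes M$ has a Weyl filtration. As $\Hom_{G_1}(\St,-)$ is exact, it suffices to evaluate this functor on a Weyl module $\Delta(\nu)$. If $\nu_0=(p-1)\rho$, then $\Delta(\nu)\cong\St\otimes\Delta(\nu_1)^{[1]}$ by \cite[II.3.19]{J2}, and we get $\Delta(\nu_1)$. Otherwise we get $0$, because $\St$ is the only simple module in its block of $u(\fg)$.
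\end{proof}

\section{Weight estimates; an equivariant automorphism}\label{secaut}

For $i\geq1$, consider the $\bG$-module
$$C_i=\bigoplus_{\lambda,\mu\in\Lambda}\Hom_k\big(e_\mu(J/J^2)e_\lambda,\ e_\mu(J^{i+1}/J^{i+2})e_\lambda\big).$$
The two estimates in the following proof are of a standard kind; compare \cite{A1}. What matters is that $\lambda$ and $\mu$ drop out of their sum.

\begin{lem}\label{weights}
Every weight $\nu$ of $C_i$ satisfies $\|\nu\|<2h$. Consequently $H^1(\bG,V)=0$ for every $\bG$-submodule $V$ of $C_i$.
\end{lem}

\begin{proof}
Let $L(\xi)$ be a composition factor of $e_\mu Ee_\lambda=\Hom_{G_1}(Q(\lambda),Q(\mu))$. By exactness of $F$ and Steinberg's tensor product theorem, $L(\lambda+p\xi)$ is a composition factor of $Q(\mu)$. Thus $\lambda+p\xi\leq 2(p-1)\rho+w_0\mu$. Pairing with $\alpha_0^\vee$ gives
\begin{equation}\label{first}
p\|\xi\|\leq 2(p-1)(h-1)-\|\lambda\|-\|\mu\|.
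\end{equation}
This bound then holds for every weight $\xi$ of $e_\mu Ee_\lambda$.

Next, $e_\mu(J/J^2)e_\lambda\cong\Hom_{G_1}(L(\lambda),\rad_1Q(\mu))$ is dual to $\Ext^1_{G_1}(L(\mu),L(\lambda))$. The latter embeds in the Lie algebra cohomology group $H^1(\fg,L(\mu)^*\otimes L(\lambda))$, since an extension of $G_1$-modules splits if it splits over $\fg$. That group is a $T$-module subquotient of $\fg^*\otimes L(\mu)^*\otimes L(\lambda)$. So each weight $\eta$ of $e_\mu(J/J^2)e_\lambda$ satisfies
\begin{equation}\label{second}
p\|\eta\|\leq 3+\|\lambda\|+\|\mu\|.
\end{equation}
A weight of $C_i$ has the form $\nu=\xi-\eta$, with $\xi$ and $\eta$ attached to the same pair $\lambda,\mu$. Adding (\ref{first}) and (\ref{second}), we obtain
$$p\|\nu\|\leq 2(p-1)(h-1)+3<2ph.$$

Now suppose that $\nu$ is dominant and $H^1(\bG,L(\nu))\neq0$. Then $\nu\neq0$, and the linkage principle \cite[II.6.17]{J2} gives $\nu=w\rho-\rho+p\beta$ with $w\in W$ and $\beta\in\mathbb ZR$. Here $\beta\neq0$, because $w\rho-\rho$ is dominant only for $w=1$. Hence $\|\nu\|\geq 2p-2(h-1)\geq 2h$. So $H^1(\bG,-)$ vanishes on every composition factor of $V$, and therefore on $V$.
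\end{proof}

We now correct a rescaling of $E$ one layer at a time, as in the usual cohomological proof that Levi factors are conjugate (see, e.g., \cite{McN}).

\begin{prop}\label{aut}
Suppose that $\fa$ has a tight grading, and let $t\in k^\times$. There is an algebra automorphism $\sigma$ of $E$ which fixes every $e_\lambda$, acts on $J/J^2$ as multiplication by $t$, and commutes with $\bG$.
\end{prop}

\begin{proof}
Choose orthogonal idempotents $\epsilon_\lambda\in\fa_0$ with $\fa\epsilon_\lambda\cong Q(\lambda)|_{G_1}$, and let $\epsilon$ be their sum. Then $E\cong(\epsilon\fa\epsilon)^{\mathrm{op}}$, with $e_\lambda$ corresponding to $\epsilon_\lambda$. Since $\fa\epsilon\fa=\fa$, the ideal $J^n$ corresponds to $\epsilon(\rad\fa)^n\epsilon$. So $E$ has a tight grading with the $e_\lambda$ in degree $0$. For $s\in k^\times$, let $\delta_s$ be the automorphism of $E$ which acts by $s^n$ in degree $n$.

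Let $\mathcal A$ be the group of algebra automorphisms of $E$ fixing every $e_\lambda$. It contains the $\delta_s$ and the image of $\bG$. For $i\geq1$, let $U_i$ be the normal subgroup of $\mathcal A$ consisting of the elements that act trivially on $E/J^{i+1}$. If $\tau\in U_i$, the identity
$$\tau(xy)-xy=(\tau x-x)\,\tau y+x\,(\tau y-y)$$
shows that $(\tau-1)J^2\subseteq J^{i+2}$. Hence $\tau-1$ induces an element $\pi_i(\tau)\in C_i$. Moreover $(\tau-1)(\tau'-1)J\subseteq J^{i+2}$ for $\tau,\tau'\in U_i$. So $\pi_i$ is a homomorphism from $U_i$ to the additive group $C_i$, with kernel $U_{i+1}$. We have
$$\pi_i(g\tau g^{-1})=g\,\pi_i(\tau),\qquad \pi_i(\delta_s\tau\delta_s^{-1})=s^i\pi_i(\tau)\qquad(g\in\bG,\ s\in k^\times).$$
As $k$ is algebraically closed, it follows that $V_i=\pi_i(U_i)$ is a $\bG$-submodule of $C_i$.

We construct elements $\sigma_i\in\delta_tU_1$, for $i\geq 1$, such that
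$$c_i(g):=\sigma_i^{-1}g\sigma_ig^{-1}\in U_i\quad\text{for all }g\in\bG.$$
Since $\delta_t$ is a scalar on $J/J^2$, we can take $\sigma_1=\delta_t$. Suppose that $\sigma_i$ is given. Then $c_i(gg')=c_i(g)\cdot gc_i(g')g^{-1}$, so $\pi_i\circ c_i:\bG\to V_i$ is a $1$-cocycle. It is a morphism of varieties, because $\pi_i(c_i(g))$ depends linearly on $c_i(g)-1\in\End_k(E)$. By Lemma~\ref{weights} there is a $\tau\in U_i$ with
$$\pi_i(c_i(g))=\pi_i(\tau)-g\,\pi_i(\tau)\quad\text{for all }g\in\bG.$$
Put $\sigma_{i+1}=\sigma_i\tau$. Then $c_{i+1}(g)=\tau^{-1}\cdot c_i(g)\cdot g\tau g^{-1}$ lies in $\ker\pi_i=U_{i+1}$, as required. For large $i$ we have $U_i=1$, and we take $\sigma=\sigma_i$.
\end{proof}

\section{A grading criterion for $p$-filtrations}\label{seccrit}

\begin{thm}\label{criterion}
Let $\lambda$ be a dominant weight such that the block of $u(\fg)$ containing $L(\lambda_0)$ has a tight grading. Then $\rad_n\Delta(\lambda)$ has a $\Delta^p$-filtration for every $n\geq0$.
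\end{thm}

\begin{proof}
Let $\fa$ be this block, and put $N=F\Delta(\lambda)$. Choose $t\in k^\times$ so that the powers $t^n$, $0\leq n\leq\dim E$, are distinct. Let $\sigma$ be as in Proposition~\ref{aut}. It acts on $J^n/J^{n+1}$ as multiplication by $t^n$, for all $n\geq0$.

Let $N^\sigma$ be the $\bG$-module $N$ with the new $E$-action $v*x=v\sigma(x)$. It is an object of $\sE$, because $\sigma$ commutes with $\bG$. It has the same subobjects as $N$. A simple object of $\sE$ is killed by $J$, and $\sigma$ is trivial on $E/J$, so the simple subquotients are unchanged as well. By Lemma~\ref{morita}, $N^\sigma\cong FM$ for a $G$-module $M$ with simple head $L(\lambda)$ and with the same composition factors as $\Delta(\lambda)$. Such a module is generated by a highest weight vector of weight $\lambda$, so it is a quotient of $\Delta(\lambda)$ \cite[II.2.13]{J2}. Comparing dimensions gives $M\cong\Delta(\lambda)$. Thus $N\cong N^\sigma$. In other words, there is a $\bG$-module automorphism $\phi$ of $N$ with
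\begin{equation}\label{semilinear}
\phi(vx)=\phi(v)\sigma(x)\qquad(v\in N,\ x\in E).
\end{equation}

The map $\phi$ preserves each $NJ^n$. On $N/NJ$ it induces an automorphism in $\sE$. This object has a simple head and so is indecomposable. Hence $\phi$ has only one eigenvalue on it, and after scaling $\phi$ we may assume that this eigenvalue is $1$. By (\ref{semilinear}), the surjective multiplication map
$$N/NJ\otimes J^n/J^{n+1}\longrightarrow NJ^n/NJ^{n+1}$$
intertwines $\phi\otimes\sigma$ with $\phi$. So $\phi$ has no eigenvalue other than $t^n$ on $NJ^n/NJ^{n+1}$.

Distinct nonzero layers therefore have distinct eigenvalues. It follows that each of them is isomorphic, as a $\bG$-module, to a generalized eigenspace of $\phi$ on $N$. Thus $F(\rad_n\Delta(\lambda))\cong NJ^n/NJ^{n+1}$ is a $\bG$-direct summand of $N$, and hence so is $F(\rad_n\Delta(\lambda))e_\mu$ for every $\mu\in\Lambda$. By Lemma~\ref{weyl}, these summands have Weyl filtrations. Now (\ref{isotypic}) gives a $\Delta^p$-filtration of $\rad_n\Delta(\lambda)$.
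\end{proof}

\section{$p$-filtrations of Weyl modules}\label{secmain}

As in \cite{PS3}, we say that the LCF holds for $G$ if Lusztig's formula gives the character of $L(\lambda)$ for every restricted $\lambda$. We use the following result of Andersen, Jantzen and Soergel \cite[18.17--18.21]{AJS}.

\begin{quote}
\emph{If $p>h$ and the LCF holds for $G$, then each block of $u(\fg)$ whose simple modules have regular highest weights admits a Koszul grading.}
\end{quote}

\noindent
A Koszul algebra is semisimple in degree $0$ and is generated in degrees $0$ and $1$ \cite[\S2.3]{BGS}. These gradings are therefore tight.

\begin{thm}[Parshall--Scott]\label{main}
Let $p\geq 2h-2$ be odd, and suppose that the LCF holds for $G$. If $\lambda$ is a regular dominant weight, then every layer of the $G_1$-radical series of $\Delta(\lambda)$ has a $\Delta^p$-filtration. Hence so does $\Delta(\lambda)$.
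\end{thm}

\begin{proof}
We have $p\geq 2h-1>h$, and $\lambda_0$ is regular. So Theorem~\ref{criterion} applies.
\end{proof}

Singular weights are reached by translation, as in \cite{PS3}. The fact needed is \cite[Lem.~3.1(b)]{CPS}, and we include a proof.

\begin{cor}\label{singular}
Under the hypotheses on $p$ and $G$ in Theorem~\ref{main}, $\Delta(\mu)$ has a $\Delta^p$-filtration for every dominant weight $\mu$.
\end{cor}

\begin{proof}
Choose a weight $\lambda$ inside the alcove whose upper closure contains $\mu$. It is regular and dominant. Write $\pr_x$ for the projection onto the linkage class $W_p\cdot x$. Translation from the class of $\lambda$ to that of $\mu$ is an exact functor of the form $\Theta=\pr_\mu(Y\otimes-)$, for a suitable $G$-module $Y$. By \cite[II.7.11, II.7.15]{J2}, we have $\Theta\Delta(\lambda)\cong\Delta(\mu)$; and for dominant $\nu\in W_p\cdot\lambda$, the module $\Theta L(\nu)$ is either $0$ or $L(\nu')$, with $\nu'$ in the upper closure of the alcove of $\nu$. By Theorem~\ref{main}, it suffices to show that $\Theta\Delta^p(\nu)$ is $0$ or $\Delta^p(\nu')$.

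Let $V$ be $L(\nu_1)$ or $\Delta(\nu_1)$. By Steinberg's tensor product theorem, the composition factors of any $L(\xi)\otimes V^{[1]}$ have highest weights in $\xi+p\nu_1+p\mathbb ZR$. These weights lie in $W_p\cdot\mu$ exactly when $\xi\in W_p\cdot(\mu-p\nu_1)$. Hence
$$\Theta\big(L(\nu_0)\otimes V^{[1]}\big)\cong Z\otimes V^{[1]},\qquad\text{where }Z=\pr_{\mu-p\nu_1}(Y\otimes L(\nu_0)).$$
Taking $V=L(\nu_1)$ shows that $Z$ is $0$ or $L(\nu'-p\nu_1)$. The weight $\nu'-p\nu_1$ lies in the upper closure of the alcove of $\nu_0$, so it is restricted. Taking $V=\Delta(\nu_1)$ completes the proof.
\end{proof}

\begin{rem}
Theorem~\ref{criterion} does not require $\lambda$ to be regular. Riche \cite{R} showed that all blocks of $u(\fg)$ admit Koszul gradings when $p$ is sufficiently large in terms of $R$ (see Theorem 10.3.1 there for the singular blocks). For such $p$, the $G_1$-radical layers of \emph{every} Weyl module therefore have $\Delta^p$-filtrations. Compatibility with the radical series at singular weights was left open in \cite[\S1]{PS3}.
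\end{rem}

\section{Appendix: the quantum formulation}

We keep the hypotheses of Theorem~\ref{main} and match its statement with the wording of \cite[Thm.~5.1]{PS3}. Nothing above depends on this section, and its arguments are essentially those of \cite[\S2, \S5]{PS3}.

The setting of that theorem is as follows. Let $U_\zeta$ be Lusztig's quantum group at a primitive $p$th root of unity. It is taken over the fraction field $K$ of a discrete valuation ring $\mathcal O$ of characteristic $0$ with residue field $k$. The module $\rDelta(\mu)$ is the reduction of a minimal lattice in the simple $U_\zeta$-module $L_\zeta(\mu)$. The sum $\fa_K$ of the regular blocks of the small quantum group is realized inside a finite dimensional quotient of $U_\zeta$. It has an $\mathcal O$-form $\wfa$ whose reduction is the sum $\fa$ of the regular blocks of $u(\fg)$. Let $I_n$ be the image in $\fa$ of $\wfa\cap(\rad\fa_K)^n$. The assertion of \cite[Thm.~5.1]{PS3} is that, for regular dominant $\lambda$, each module
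$$\Delta(\lambda)_{\widetilde n}=I_n\Delta(\lambda)/I_{n+1}\Delta(\lambda)$$
has a $\rDelta$-filtration. By the next lemma, this is exactly Theorem~\ref{main}.

\begin{lem}
We have $\rDelta(\mu)\cong\Delta^p(\mu)$ for all dominant $\mu$, and $I_n=(\rad\fa)^n$ for all $n\geq 0$.
\end{lem}

\begin{proof}
Lusztig's formula holds for $U_\zeta$ because $p>h$ \cite[\S7]{T}. So $L_\zeta(\mu_0)$ and $L(\mu_0)$ have the same character for restricted $\mu_0$, and $\rDelta(\mu_0)\cong L(\mu_0)$. The first assertion now follows from Lin's isomorphism $\rDelta(\mu)\cong\rDelta(\mu_0)\otimes\Delta(\mu_1)^{[1]}$ \cite[Thm.~2.7]{Lin}.

Put $\fr=\rad\fa$ and $d=|R|+1$. Clearly $I_mI_n\subseteq I_{m+n}$. The nilpotent ideal $I_1$ has codimension $\sum(\dim L_\zeta(\mu_0))^2$, the sum being over the regular restricted weights. By the first paragraph this is also the codimension of $\fr$. Thus $I_1=\fr$, and $\fr^n\subseteq I_n$ for all $n$.

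For the reverse inclusion we use two results of Andersen and Kaneda. First, every finite dimensional $U_\zeta$-module of type $1$ has Loewy length at most $d$ \cite[\S3.4]{AK2}. Simple $U_\zeta$-modules are semisimple over the small quantum group, so $(\rad\fa_K)^d=0$ and $I_d=0$. Second, when the LCF holds, the regular indecomposable projective $G_1$-modules have Loewy length $d$, and their radical and socle series coincide; see \cite{AK1} or \cite[II.D.8, II.D.14]{J2}. Hence
$$\fr^n=\{x\in\fa\mid\fr^{d-n}x=0\}\qquad(0\leq n\leq d).$$
Since $\fr^{d-n}I_n\subseteq I_d=0$, we conclude that $I_n\subseteq\fr^n$.
\end{proof}

\end{document}
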